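\documentclass[oneside,english]{amsart}
\usepackage[top=2.5cm, bottom=3.5cm, right=2.2cm, left=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[The $Q/R$ Yamabe problem]{The Yamabe problem for $Q/R$ and the sharp $Q$--$R$ inequality\\ in every positive conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a closed manifold of dimension $n\ge3$ every conformal class with positive Yamabe constant contains a metric with
\[
R_g>0\qquad\text{and}\qquad Q_g/R_g=\mathrm{const}.
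\]
No assumption is made on the $Q$-curvature or on the Paneitz operator. The metric is unique up to scaling if the constant is nonpositive. This solves a Yamabe problem posed by Ge, Wang and Wei in all positive conformal classes, and we show that the problem can be unsolvable in negative ones. For $n\ge5$ we also minimize the total $Q$-curvature, at fixed total scalar curvature, among all metrics of a positive conformal class. The minimum is attained, and every minimizer has positive scalar curvature. This extends the sharp inequality of Frank, Ge, Wang and Wei from the sphere to all such classes.
\end{abstract}

\subjclass[2020]{Primary 53C21; Secondary 53C18, 46E35, 35J30.}
\keywords{$Q$-curvature, scalar curvature, Yamabe problem, sharp Sobolev inequality, continuity method, obstacle problem.}

\maketitle

\section{Introduction}

Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension $n\ge3$. The solution of the Yamabe problem says that the infimum
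\[
Y(M,[g_0])\coloneqq\inf_{g\in[g_0]}\frac{\int_M R_g\,dv_g}{\mathrm{vol}(g)^{\frac{n-2}n}}
\]
is attained, and that it is strictly smaller than its value for the round sphere unless $(M,g_0)$ is conformal to that sphere; see \cite{Aubin,Schoen,LeeParker}. Thus every conformal class carries a sharp Sobolev inequality and a metric of constant scalar curvature. The sign of this constant is an invariant of the class, and the metric is unique up to scaling when the constant is nonpositive.

For Branson's fourth-order $Q$-curvature \cite{Branson} the picture is much less complete, because the associated Paneitz operator has no maximum principle in general. Gursky--Malchiodi \cite{GM} showed that for $n\ge5$ it does have one if the class contains a metric with
\begin{equation}\label{eq:postype}
R_g>0,\qquad Q_g\ge0,\qquad Q_g\not\equiv0.
\end{equation}
In any dimension we call such a class \emph{$Q$-positive}. For $n\ge5$ a class is $Q$-positive if and only if its Yamabe constant and its Paneitz operator are both positive, by Gursky--Hang--Lin \cite{GHL} and M.~Li \cite{Li}; see also \cite{Hang}. Further background can be found in \cite{HYLectures}.

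Ge--Wang--Wei \cite{GWW} asked whether a given conformal class contains a metric with
\begin{equation}\label{eq:QR}
Q_g/R_g=c\qquad\text{for some constant }c.
\end{equation}
By a \emph{solution} of \eqref{eq:QR} we mean a smooth metric whose scalar curvature has no zeros and which satisfies the equation. If $Y(M,[g_0])>0$, a solution therefore has $R_g>0$, and for $n\ge5$ it is a critical point of
\[
I(g)\coloneqq\frac{\int_M Q_g\,dv_g}{\bigl(\int_M R_g\,dv_g\bigr)^{\frac{n-4}{n-2}}}.
\]
It is proved in \cite[Theorem 1.1]{GWW} that every $Q$-positive class, $n\ge3$, contains a solution. For $n\ge5$ that solution minimizes $I$ among the metrics satisfying \eqref{eq:postype}. On the round sphere, Frank--Ge--Wang--Wei \cite{FGWW} recently showed that the sign conditions on the competitors can be dropped: for $n\ge5$,
\begin{equation}\label{eq:FGWW}
I(g)\ge I(g_{\Sn})\qquad\text{for all }g\in[g_{\Sn}],
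\end{equation}
with equality only for round metrics. Their proof uses rearrangement in $\R^n$. Blow-up and Liouville theorems for \eqref{eq:QR} are studied in \cite{LWW,Lu}.

These results leave two questions. Is $Q$-positivity needed in order to solve \eqref{eq:QR}? Is the absence of a sign condition in \eqref{eq:FGWW} special to the sphere? We show that the answer to both is no.

\begin{thm}\label{thm:A}
Let $n\ge3$ and $Y(M,[g_0])>0$. Then $[g_0]$ contains a solution of \eqref{eq:QR}. The sign of $c$ is the same for all solutions in $[g_0]$. If $c\le0$, the solution is unique up to scaling.
\end{thm}

For $n\ge5$ the sign of $c$ is that of the lowest eigenvalue of the Paneitz operator, and for $n=4$ it is that of the total $Q$-curvature. For $n=3$ one has $c<0$ whenever the fundamental group is infinite; see Remark \ref{rem:sign}. On such a three-manifold, every positive conformal class thus contains exactly one metric with $R_g>0$ and $Q_g=-R_g$. By contrast, already on $\mathbb S^1\times\mathbb S^2$ a positive class can contain many metrics of constant scalar curvature.

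Our second theorem extends \eqref{eq:FGWW} to all positive classes.

\begin{thm}\label{thm:B}
Let $n\ge5$ and $Y(M,[g_0])>0$. There is a metric $g_*\in[g_0]$ such that
\begin{equation}\label{eq:sharp}
\frac{\int_M Q_g\,dv_g}{\bigl(\int_M R_g\,dv_g\bigr)^{\frac{n-4}{n-2}}}
\ge
\frac{\int_M Q_{g_*}\,dv_{g_*}}{\bigl(\int_M R_{g_*}\,dv_{g_*}\bigr)^{\frac{n-4}{n-2}}}
\qquad\text{for all }g\in[g_0].
\end{equation}
Every metric for which equality holds has positive scalar curvature and solves \eqref{eq:QR}.
\end{thm}

The sharp constant is explicit whenever the solutions are known. The Obata-type theorem \cite[Theorem 3.2]{GWW} states that a solution conformal to an Einstein metric $g_0$ with $R_{g_0}>0$ is a multiple of $g_0$ or a round metric on the sphere. Together with Theorems \ref{thm:A} and \ref{thm:B}, this gives the following.

\begin{cor}\label{cor:explicit}
Let $n\ge5$ and $R_{g_0}>0$. Suppose that $g_0$ is Einstein, or that $Q_{g_0}/R_{g_0}$ is a nonpositive constant. Then $I(g)\ge I(g_0)$ for all $g\in[g_0]$. Unless $(M,g_0)$ is a round sphere, equality holds only for multiples of $g_0$.
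\end{cor}

An example of the second kind is the product of the unit sphere $\mathbb S^{m+1}$ with a closed hyperbolic $m$-manifold, for which $R=2m$ and $Q=-3n/8$.

The hypothesis of Theorem \ref{thm:A} cannot be removed. If $Y(M,[g_0])=0$, the scalar curvature of every conformal metric has a zero. For negative classes we prove the following.

\begin{thm}\label{thm:C}
For every $n\ge3$ there are conformal classes on the $n$-torus with negative Yamabe constant that contain no solution of \eqref{eq:QR}.
\end{thm}

Let us describe the proofs. The starting point is that the inequality $Q\ge cR$ yields a strong maximum principle for $R$, whatever the sign of $c$. In a class that is not $Q$-positive we add a nonnegative source term to \eqref{eq:QR}, chosen so that a given metric with $R>0$ solves the new equation, and we then let the source decrease to zero. The linearized operator stays invertible along the way, although the Paneitz operator may be indefinite. Existence, uniqueness and minimality among metrics with $R>0$ all follow from this deformation. Using a continuity path to prove uniqueness and minimality is an idea of Bando--Mabuchi \cite{BM}. A different continuity path for the $Q$-curvature was used in \cite{GHL}, and a sign trichotomy for $\sigma_2$ in the cone $R>0$ is due to Ge--Lin--Wang \cite{GLW}.

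In Theorem \ref{thm:B}, two arguments take the place of rearrangement. The first shows that passing to the least conformal majorant with $R\ge0$ lowers both the total scalar curvature and the total $Q$-curvature. This settles the case $c\le0$. The second applies when $c>0$. It exhibits the scalar curvature of any critical point of $I$ as an invariant density of a Markov operator, and so forces it to be positive. The Euclidean form of \eqref{eq:FGWW} enters in the compactness of minimizing sequences. Existence in $Q$-positive classes of dimension $3$ and $4$ is quoted from \cite{GWW}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Two consequences of positive scalar curvature}\label{sec:prelim}

In this section we fix the notation and prove the two facts on which the continuity method rests. Throughout,
\[
a\coloneqq\frac{n-4}2,\qquad b\coloneqq\frac{n-2}2,\qquad
J\coloneqq\frac{R}{2(n-1)},\qquad A\coloneqq\frac{\mathrm{Ric}-Jg}{n-2}.
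\]
Then $\operatorname{tr}A=J$, $\dv A=dJ$ and
\begin{equation}\label{eq:Q}
Q=-\Delta J-2|A|^2+\frac n2J^2.
\end{equation}
We write \eqref{eq:QR} as $Q=\lambda J$. The conformal Laplacian is $L=-\Delta+bJ$ and the Paneitz operator is $P=P^\circ+aQ$, where
\[
P^\circ\varphi\coloneqq\Delta^2\varphi+\dv\bigl((4A-(n-2)Jg)\nabla\varphi\bigr).
\]
For $g=e^{2w}g_0$ we put
\[
v\coloneqq e^{bw},\qquad u\coloneqq e^{aw},\qquad
U\coloneqq\begin{cases}(u-1)/a&\text{if }n\ne4,\\ w&\text{if }n=4.\end{cases}
\]
With derivatives taken in the metric $g_0$, the transformation laws read, in every dimension,
\begin{align}
bJ_g\,e^{2w}v&=L_0v,\label{eq:lawL}\\
J_g\,e^{2w}u&=J_0u-\Delta U-u^{-1}|\nabla U|^2,\label{eq:lawJ}\\
Q_g\,e^{4w}u&=P_0^\circ U+Q_0u.\label{eq:lawQ}
\end{align}
In particular, along $e^{2s\varphi}g$ we have at $s=0$
\begin{equation}\label{eq:variations}
\dot J=-\Delta_g\varphi-2J_g\varphi,\qquad \dot Q=P_g^\circ\varphi-4Q_g\varphi.
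\end{equation}
Until the end of Section \ref{sec:minimizers} we assume that $Y(M,[g_0])>0$.

\begin{lem}\label{lem:max}
If $g\in[g_0]$ satisfies $J_g\ge0$ and $Q_g\ge\lambda J_g$ for some $\lambda\in\R$, then $J_g>0$.
\end{lem}

\begin{proof}
By \eqref{eq:Q} we have $-\Delta_gJ_g+(\frac n2J_g+|\lambda|)J_g\ge0$. Moreover $J_g\not\equiv0$, since the Yamabe constant is positive. The strong maximum principle gives the claim.
\end{proof}

Bochner's formula states that
\[
\int(\Delta\varphi)^2=\int\Bigl[|\nabla^2\varphi|^2+(n-2)A(\nabla\varphi,\nabla\varphi)+J|\nabla\varphi|^2\Bigr].
\]
Hence, on any Riemannian manifold, for compactly supported $\varphi$ and every $\theta\in\R$,
\begin{equation}\label{eq:bochner}
\int\varphi P^\circ\varphi=\int\Bigl[\theta|\nabla^2\varphi|^2+(1-\theta)(\Delta\varphi)^2+\bigl(\theta(n-2)-4\bigr)A(\nabla\varphi,\nabla\varphi)+(\theta+n-2)J|\nabla\varphi|^2\Bigr].
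\end{equation}
For $n\ge6$ the next lemma is the observation of Xu--Yang \cite{XY}. In lower dimensions we divide \eqref{eq:Q} by $J$, as Gursky--Malchiodi \cite{GM} do for $n=5$. What matters for us is that $Q$ may have any sign and that $\kappa\le1$.

\begin{lem}\label{lem:stability}
There are $\kappa\in[0,1]$ and $\varepsilon>0$, depending only on $n$, such that every metric $g$ on $M$ with $J_g>0$ satisfies
\[
\int_M\varphi P_g^\circ\varphi\,dv_g\ge\int_M\Bigl(\kappa\frac{Q_g}{J_g}+\varepsilon J_g\Bigr)|\nabla\varphi|_g^2\,dv_g
\qquad\text{for all }\varphi\in C^4(M).
\]
\end{lem}

\begin{proof}
All quantities refer to $g$. If $n\ge6$, we take $\theta=4/(n-2)$ in \eqref{eq:bochner} and $\kappa=0$.

If $n=4$ or $n=5$, we take $\theta=\kappa=1$. If $n=3$, we take $\theta=1.35$ and $\kappa=0.62$. We claim that in these cases
\begin{equation}\label{eq:kato}
\theta|\nabla^2\varphi|^2+(1-\theta)(\Delta\varphi)^2\ge\kappa\bigl|\nabla|\nabla\varphi|\bigr|^2\qquad\text{a.e.}
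\end{equation}
For $n=4,5$ this is Kato's inequality. Let $n=3$. Both sides vanish a.e.\ on $\{\nabla\varphi=0\}$. At any other point choose an orthonormal frame with $e_1$ parallel to $\nabla\varphi$, and put $s=\varphi_{22}+\varphi_{33}$. Then
\[
|\nabla^2\varphi|^2\ge\varphi_{11}^2+\tfrac12s^2+2\varphi_{12}^2+2\varphi_{13}^2,\qquad
\bigl|\nabla|\nabla\varphi|\bigr|^2=\varphi_{11}^2+\varphi_{12}^2+\varphi_{13}^2.
\]
The difference of the two sides of \eqref{eq:kato} is therefore at least $0.38\,\varphi_{11}^2-0.7\,\varphi_{11}s+0.325\,s^2$. This is nonnegative, because $0.7^2=0.49<0.494=4\cdot0.38\cdot0.325$.

Where $\nabla\varphi\neq0$, define $x$ by $A(\nabla\varphi,\nabla\varphi)=xJ|\nabla\varphi|^2$. Since $\operatorname{tr}A=J$, we have $|A|^2\ge\bigl(x^2+\frac{(1-x)^2}{n-1}\bigr)J^2$. Every Lipschitz function $\psi$ satisfies
\[
\int|\nabla\psi|^2+\int\psi^2\,\frac{\Delta J}J=\int J^2\bigl|\nabla(\psi/J)\bigr|^2\ge0.
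\]
We apply this to $\psi=|\nabla\varphi|$ and use \eqref{eq:Q}, \eqref{eq:bochner} and \eqref{eq:kato}. The result is
\[
\int\varphi P^\circ\varphi\ge\int\Bigl(\kappa\frac QJ+\pi(x)J\Bigr)|\nabla\varphi|^2,
\]
where
\[
\pi(x)\coloneqq\kappa\Bigl(2x^2+\frac{2(1-x)^2}{n-1}-\frac n2\Bigr)+\bigl(\theta(n-2)-4\bigr)x+\theta+n-2.
\]
For $n=4,5$ we have $\pi(x)\ge2x^2+(n-6)x+\frac n2-1\ge\frac12$. For $n=3$ we have $\pi(x)=1.86\,x^2-3.89\,x+2.04$. Its minimum is positive, because $3.89^2=15.1321<15.1776=4\cdot1.86\cdot2.04$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Existence and uniqueness of solutions}\label{sec:continuity}

In this section we prove Theorem \ref{thm:A}, together with a variational characterization of the solution when $c\le0$. We choose the background metric so that $J_0>0$, and we set
\[
\mathcal C\coloneqq\Bigl\{g\in[g_0]:\ J_g>0,\ \int_MJ_g\,dv_g=1\Bigr\}.
\]
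This set is path connected, since by \eqref{eq:lawL} the condition $J_g>0$ is convex in $v$. Let
\[
\mathcal E(g)\coloneqq\frac1{n-4}\int_MQ_g\,dv_g\quad\text{if }n\neq4,\qquad
\mathcal E(g)\coloneqq\int_M\Bigl(\frac12wP_0w+Q_0w\Bigr)dv_{g_0}\quad\text{if }n=4.
\]
In both cases the derivative of $\mathcal E(e^{2s\varphi}g)$ at $s=0$ is $\int Q_g\varphi\,dv_g$.

\begin{thm}\label{thm:nonpos}
Let $n\ge3$ and suppose that $[g_0]$ is not $Q$-positive. Then $\mathcal C$ contains exactly one solution $g_*$ of \eqref{eq:QR}. Its constant is nonpositive, and $\mathcal E(g)\ge\mathcal E(g_*)$ for all $g\in\mathcal C$.
\end{thm}

Given a smooth function $W\ge0$, we consider the equation
\begin{equation}\label{eq:W}
Q_g=\lambda J_g+We^{-4w}
\end{equation}
for the unknowns $g=e^{2w}g_0\in\mathcal C$ and $\lambda\in\R$. Fix $\alpha\in(0,1)$ and define
\[
\mathcal F:C^{4,\alpha}(M)\times\R\to C^{0,\alpha}(M)\times\R,\qquad
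\mathcal F(w,\lambda)\coloneqq\Bigl(e^{4w}(Q_g-\lambda J_g),\ \int_MJ_g\,dv_g\Bigr).
\]
Then \eqref{eq:W} means that $J_g>0$ and $\mathcal F(w,\lambda)=(W,1)$. By elliptic regularity, any such $w$ is smooth.

\begin{lem}\label{lem:open}
Let $(g,\lambda)$ solve \eqref{eq:W} with $\lambda\le0$, and put $H\coloneqq P_g^\circ-\lambda(-\Delta_g+2J_g)$. Then
\begin{equation}\label{eq:H}
\int_M\varphi H\varphi\,dv_g\ge\varepsilon\int_MJ_g|\nabla\varphi|_g^2\,dv_g\qquad\text{for all }\varphi\in C^4(M),
\end{equation}
and the derivative of $\mathcal F$ at $(w,\lambda)$ is an isomorphism.
\end{lem}

\begin{proof}
Since $Q_g/J_g\ge\lambda$, we have $\kappa Q_g/J_g-\lambda\ge(1-\kappa)|\lambda|\ge0$. So \eqref{eq:H} follows from Lemma \ref{lem:stability}. By \eqref{eq:variations},
\begin{equation}\label{eq:dF}
d\mathcal F(\varphi,\nu)=\Bigl(e^{4w}(H\varphi-\nu J_g),\ (n-2)\int_MJ_g\varphi\,dv_g\Bigr).
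\end{equation}
This operator is Fredholm of index zero. If $(\varphi,\nu)$ lies in its kernel, then $\int\varphi H\varphi\,dv_g=\nu\int J_g\varphi\,dv_g=0$. By \eqref{eq:H}, $\varphi$ is constant. Hence $\varphi=0$, and then $\nu=0$.
\end{proof}

\begin{lem}\label{lem:apriori}
Let $(g,\lambda)$ solve \eqref{eq:W} with $\lambda\le0$, and let $\beta\in(0,1)$. Then $|\lambda|+\|w\|_{C^{4,\beta}}\le C$, where $C$ depends only on $g_0$, $\beta$ and an upper bound for $\|W\|_{C^1}$.
\end{lem}

\begin{proof}
Derivatives and integrals refer to $g_0$. The identity \eqref{eq:W} is preserved when $(w,\lambda)$ is replaced by $(w+s,e^{-2s}\lambda)$ with $s\in\R$. Until the last step we use this to normalize $\int v=1$ instead of $\int J_g\,dv_g=1$.

\medskip
\noindent\emph{Step 1: lower bound for $w$.}
We have $L_0v>0$ and
\begin{equation}\label{eq:mass}
C^{-1}\le\int L_0v=b\int J_0v\le C.
\end{equation}
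The Green function of $L_0$ has a positive lower bound. Hence $v\ge C^{-1}$, that is, $w\ge-C$.

By \eqref{eq:lawJ} and \eqref{eq:lawQ}, the function $f\coloneqq J_ge^{2w}u$ satisfies
\begin{equation}\label{eq:system}
P_0^\circ U+|\lambda|e^{2w}f=(W-Q_0)u,\qquad 0<f\le J_0u-\Delta U.
\end{equation}
In particular $P_0^\circ U\le Cu$, with $C$ independent of $\lambda$.

\medskip
\noindent\emph{Step 2: upper bound for $w$ when $n\ge4$.}
By Step 1 we can fix $C_1$ such that $Z\coloneqq U+C_1\ge1$. Then $P_0^\circ Z\le CZ$ and $\int Z\le C\int(1+v)\le C$.

Let $r$ be the distance from a point $x$, and let $\chi\ge0$ be a cutoff function equal to $1$ near $0$ and supported in a small fixed interval. Put $\Gamma_x=c_n\chi(r)r^{4-n}$ if $n\ge5$, and $\Gamma_x=c_4\chi(r)\log(1/r)$ if $n=4$. Here $c_n>0$ is the constant in the Euclidean fundamental solution of $\Delta^2$. Then $0\le\Gamma_x\le Cr^{2-n}$, and a computation in normal coordinates gives $P_0^\circ\Gamma_x=\delta_x+O(r^{2-n})$, uniformly in $x$. Consequently, for every small $\delta>0$,
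\[
Z(x)\le\int\Gamma_xP_0^\circ Z+C\int r^{2-n}Z\le C\int r^{2-n}Z\le C\delta^2\max Z+C\delta^{2-n}\int Z.
\]
Fixing $\delta$ small, we obtain $Z\le C$, and so $w\le C$.

\medskip
\noindent\emph{Step 3: upper bound for $w$ when $n=3$.}
Now $u=1/v\le C$ and $U=2(1-u)$, and we need a positive lower bound for $u$. We have $P_0^\circ u\ge-C$ and $\int P_0^\circ u=0$, so $\|P_0^\circ u\|_{L^1}\le C$. Thus $\int uP_0^\circ u\le C$, and G{\aa}rding's inequality gives $\|u\|_{H^2}\le C$. It follows that $\Delta^2u\ge-F$ for some $F$ with $\|F\|_{L^2}\le C$.

Let $G\ge0$ be a Green function of $-\Delta$. In dimension three $G(x,\cdot)$ is bounded in $L^2$. Since $\Delta u$ has mean zero,
\[
\Delta u(x)=-\int G(x,\cdot)\,\Delta^2u\le\int G(x,\cdot)F\le C.
\]
Write $(\,\cdot\,)_r$ for the average over a small ball $B_r(x)$. The weak Harnack inequality \cite[Theorem 8.18]{GT} yields $(u)_r\le C(u(x)+r^2)$. On the other hand, the Green function of $L_0$ is at most $C/\mathrm{dist}$, so \eqref{eq:mass} yields $(v)_r\le C/r$. Since $uv=1$, the Cauchy--Schwarz inequality gives
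\[
1\le(u)_r\,(v)_r\le C\Bigl(\frac{u(x)}r+r\Bigr).
\]
Fixing $r$ small, we obtain $u(x)\ge C^{-1}$, and so $w\le C$.

\medskip
\noindent\emph{Step 4: conclusion.}
We now know that $|w|\le C$. By \eqref{eq:lawL} we have $f=uL_0v/(bv)$, so $\int e^{2w}f\ge C^{-1}$ by \eqref{eq:mass}. Integrating the equation in \eqref{eq:system} gives $|\lambda|\le C$. The inequality in \eqref{eq:system} then shows that $|P_0^\circ U|\le C(1+|\Delta U|)$. By $L^q$ estimates and interpolation, $U$ is bounded in $W^{4,q}$ for every $q<\infty$. By \eqref{eq:lawJ} and Schauder estimates, it is bounded in $C^{4,\beta}$.

Finally, $\int J_g\,dv_g=b^{-1}\int vL_0v$ lies between two positive constants. Returning to the original normalization therefore changes $w$ by a bounded constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonpos}]
Since the class is not $Q$-positive, every solution of \eqref{eq:W} has $\lambda\le0$. So Lemmas \ref{lem:open} and \ref{lem:apriori} apply to all of them.

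\medskip
\noindent\emph{Step 1: existence.}
Let $g^s=e^{2w^s}g_0$, $s\in[0,1]$, be any smooth path in $\mathcal C$. Put
\[
\lambda^s\coloneqq\min_M\frac{Q_{g^s}}{J_{g^s}},\qquad W^s\coloneqq e^{4w^s}\bigl(Q_{g^s}-\lambda^sJ_{g^s}\bigr)\ge0.
\]
The map $s\mapsto W^s$ is continuous into $C^\infty(M)$. Let
\[
\Sigma\subset[0,1]^2\times C^{4,\alpha}(M)\times\R
\]
be the set of all $(s,t,w,\lambda)$ such that $(e^{2w}g_0,\lambda)$ solves \eqref{eq:W} with $W=tW^s$. It contains the curve $s\mapsto(s,1,w^s,\lambda^s)$.

By Lemma \ref{lem:apriori}, $\Sigma$ is relatively compact. A limit point satisfies $J\ge0$ and $Q\ge\lambda J$, so it belongs to $\Sigma$ by Lemma \ref{lem:max}. Thus $\Sigma$ is compact. By Lemma \ref{lem:open} and the inverse function theorem, the projection $\Sigma\to[0,1]^2$ is a local homeomorphism. It is therefore a covering, and the covering is trivial because the square is simply connected.

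The sheet containing the curve above is a continuous family $(g^s_t,\lambda^s_t)$, $(s,t)\in[0,1]^2$, with $g^s_1=g^s$. Each $g^s_0$ solves \eqref{eq:QR}.

\medskip
\noindent\emph{Step 2: uniqueness.}
Let $g^0,g^1\in\mathcal C$ be solutions of \eqref{eq:QR}, and join them by a path as in Step 1. Then $W^0=W^1=0$, so $tW^s$ vanishes on the three sides $\{s=0\}$, $\{t=0\}$ and $\{s=1\}$ of the square. By Lemma \ref{lem:open}, the solutions of \eqref{eq:W} with $W=0$ are isolated. Hence $g^s_t$ is constant on the union of these sides, and $g^0=g^1$. We denote the solution by $g_*$.

\medskip
\noindent\emph{Step 3: minimality.}
Given $g\in\mathcal C$, apply Step 1 to the constant path. We obtain a function $W\ge0$ and solutions $(g_t,\lambda_t)$ of \eqref{eq:W} with source $tW$, which run from $g_*$ at $t=0$ to $g$ at $t=1$. By the inverse function theorem they are $C^1$ in $t$. Write $g_t=e^{2w_t}g_0$ for $t>0$, and put $\varphi=\partial_tw_t$. By \eqref{eq:dF},
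\[
H\varphi-\dot\lambda_tJ_{g_t}=We^{-4w_t},\qquad\int_MJ_{g_t}\varphi\,dv_{g_t}=0.
\]
Using \eqref{eq:W} and \eqref{eq:H}, we conclude that
\[
\frac d{dt}\mathcal E(g_t)=\int_MQ_{g_t}\varphi\,dv_{g_t}=t\int_MWe^{-4w_t}\varphi\,dv_{g_t}=t\int_M\varphi H\varphi\,dv_{g_t}\ge0.
\]
Hence $\mathcal E(g)\ge\mathcal E(g_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If the class is not $Q$-positive, Theorem \ref{thm:nonpos} applies. If it is $Q$-positive, it contains a solution by \cite[Theorem 1.1]{GWW}. (For $n\ge5$ this also follows from Section \ref{sec:minimizers}.) In this case we choose $g_0$ as in \eqref{eq:postype} and integrate \eqref{eq:lawQ}. This gives
\[
\int_MQ_ge^{4w}u\,dv_{g_0}=\int_MQ_0u\,dv_{g_0}>0\qquad\text{for all }g\in[g_0].
\]
So every solution has $c>0$.
\end{proof}

\begin{remark}\label{rem:sign}
Let $g$ be a solution, and suppose first that $n\ge5$. If $c<0$, then $\int P_g1\,dv_g<0$. If $c=0$, Lemma \ref{lem:stability} shows that $P_g\ge0$, with the constants as its kernel. If $c>0$, it shows that $P_g>0$. Thus $c$ has the sign of the lowest eigenvalue of the Paneitz operator. For $n=4$, it has the sign of the conformal invariant $\int Q_g\,dv_g$. If $n=3$ and $c\ge0$, then \eqref{eq:Q} gives $\int|A|^2\le\frac34\int J^2$, and hence $\int|\mathrm{Ric}|^2<\frac38\int R^2$. A closed three-manifold with $R>0$ satisfying this inequality has finite fundamental group \cite{CD,GLW}.
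\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Removing negative scalar curvature}\label{sec:envelope}

In this section we prove Theorem \ref{thm:B} for classes that are not $Q$-positive. The main point is the following comparison result, which holds in every positive class.

\begin{thm}\label{thm:envelope}
Let $n\ge5$, and let $g\in[g_0]$ have negative scalar curvature at some point. Then there is a metric $\hat g\in[g_0]$ with
\[
R_{\hat g}>0,\qquad\int_MR_{\hat g}\,dv_{\hat g}<\int_MR_g\,dv_g,\qquad\int_MQ_{\hat g}\,dv_{\hat g}<\int_MQ_g\,dv_g.
\]
\end{thm}

\begin{proof}
We use $g$ as the background metric, and we write $E(\varphi)=\int\varphi P_g\varphi\,dv_g$ for the Paneitz form on $H^2(M)$.

\medskip
\noindent\emph{Step 1: the envelope.}
The operator $L_g$ is positive definite. Let $\tilde v$ be the unique minimizer of $\int\varphi L_g\varphi\,dv_g$ among all $\varphi\in H^1(M)$ with $\varphi\ge1$. By conformal covariance, this is an obstacle problem with a smooth obstacle for an operator $-\Delta+bJ$ with $J>0$. By the classical theory \cite[Chapter 1]{Friedman},
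\[
\tilde v\in C^{1,1}(M),\qquad L_g\tilde v\ge0,\qquad L_g\tilde v=0\ \text{ in }\ \Omega\coloneqq\{\tilde v>1\}.
\]
The open set $\Omega$ is nonempty, because $L_g1=bJ_g$ is negative somewhere. It is not all of $M$, because $L_g$ is injective. Since $\tilde v\not\equiv1$,
\begin{equation}\label{eq:Rdrop}
\int_M\tilde vL_g\tilde v\,dv_g<b\int_MJ_g\,dv_g.
\end{equation}
Put $\tilde u=\tilde v^{a/b}$ and $\tilde g=\tilde u^{2/a}g$. In $\Omega$ the metric $\tilde g$ is smooth and scalar flat. There its Schouten tensor $\tilde A$ is divergence free and $Q_{\tilde g}=-2|\tilde A|^2$.

\medskip
\noindent\emph{Step 2: the envelope lowers the Paneitz energy.}
We show that $E(\tilde u)<E(1)$. The function $h=\tilde u-1$ is nonnegative and of class $C^{1,1}$, so $|\nabla h|^2\le Ch$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and equal to $1$ on $[2,\infty)$. Put
\[
h_\delta\coloneqq h\,\zeta(h/\delta)\in C_c^\infty(\Omega).
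\]
By the gradient bound, the functions $h_\delta$ are bounded in $C^{1,1}$. As $\delta\to0$ they converge to $h$ a.e.\ together with two derivatives, since $\nabla h$ and $\nabla^2h$ vanish a.e.\ on $\{h=0\}$. Hence $\tilde u-h_\delta\to1$ in $H^2(M)$.

Let $\eta=h_\delta/\tilde u$, so that $0\le\eta\le1$. In the integrals over $\Omega$ below, all quantities refer to $\tilde g$. By conformal covariance,
\begin{align*}
E(\tilde u-h_\delta)-E(\tilde u)&=\int_\Omega\bigl(\eta P_{\tilde g}\eta-2\eta P_{\tilde g}1\bigr)
=\int_\Omega\Bigl(\eta P^\circ_{\tilde g}\eta+(n-4)|\tilde A|^2(2\eta-\eta^2)\Bigr)\\
&\ge\int_\Omega\Bigl(\eta P^\circ_{\tilde g}\eta+|\tilde A|^2\eta^2\Bigr).
\end{align*}
If $n\ge6$, then \eqref{eq:bochner} with $\theta=\frac4{n-2}$ shows that the last integral is at least $\frac4{n-2}\int_\Omega|\nabla^2\eta|^2$. If $n=5$, we use \eqref{eq:bochner} with $\theta=1$, together with $\dv\tilde A=0$. The last integral then equals
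\[
\int_\Omega\Bigl(|\nabla^2\eta|^2-\tilde A(\nabla\eta,\nabla\eta)+|\tilde A|^2\eta^2\Bigr)
=\int_\Omega\Bigl(|\nabla^2\eta|^2+\eta\langle\tilde A,\nabla^2\eta\rangle+|\tilde A|^2\eta^2\Bigr)\ge\frac34\int_\Omega|\nabla^2\eta|^2.
\]
On each compact subset of $\Omega$ we have $\eta=1-1/\tilde u$ for small $\delta$. Letting $\delta\to0$, we obtain in all cases
\[
E(1)-E(\tilde u)\ge\frac1n\int_\Omega\bigl|\nabla^2(1/\tilde u)\bigr|^2.
\]
Suppose that the right side vanishes. Then $\nabla(1/\tilde u)$ is parallel in $\Omega$, and it is zero at a maximum point of $\tilde u$. So $\tilde u$ equals its maximum on a whole component of $\Omega$. That component is then closed in $M$, which contradicts $\Omega\ne M$. Hence
\begin{equation}\label{eq:Qdrop}
E(\tilde u)<E(1)=a\int_MQ_g\,dv_g.
\end{equation}

\medskip
\noindent\emph{Step 3: smoothing.}
Fix $q>n$ and choose smooth functions $f_i>0$ converging to $L_g\tilde v$ in $L^q$. Then $v_i=L_g^{-1}f_i$ is smooth and positive, and $v_i\to\tilde v$ and $v_i^{a/b}\to\tilde u$ in $W^{2,q}$. By \eqref{eq:Rdrop} and \eqref{eq:Qdrop}, the metric $\hat g=v_i^{2/b}g$ has the required properties for large $i$.
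\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} for classes that are not $Q$-positive]
Let $g_*$ be given by Theorem \ref{thm:nonpos}. Then $I(g_*)\le0$, and $I(g)\ge I(g_*)$ whenever $R_g>0$. By approximation the same holds whenever $R_g\ge0$. If $R_g$ is negative somewhere, we take $\hat g$ from Theorem \ref{thm:envelope} and find
\[
\int_MQ_g\,dv_g>\int_MQ_{\hat g}\,dv_{\hat g}\ge I(g_*)\Bigl(\int_MR_{\hat g}\,dv_{\hat g}\Bigr)^{\frac{n-4}{n-2}}\ge I(g_*)\Bigl(\int_MR_g\,dv_g\Bigr)^{\frac{n-4}{n-2}}.
\]
This proves \eqref{eq:sharp}, and it shows that every minimizer has $R_g\ge0$. A minimizer satisfies the Euler--Lagrange equation $Q_g=\lambda J_g$, so $R_g>0$ by Lemma \ref{lem:max}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Minimizers in \texorpdfstring{$Q$}{Q}-positive classes}\label{sec:minimizers}

In this section we complete the proof of Theorem \ref{thm:B}. Let $n\ge5$ and let $g_0$ satisfy \eqref{eq:postype}. The infimum of $I$ is now positive, so lowering the total scalar curvature works against us and Theorem \ref{thm:envelope} does not suffice. We first show that all critical points of $I$ have positive scalar curvature, and we then construct a minimizer.

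By Lemma \ref{lem:stability}, $P_0$ is positive definite. We use the following theorem of Gursky--Malchiodi \cite[Theorem 2.2]{GM}: if $\varphi\in C^4(M)$, $\varphi\not\equiv0$ and $P_0\varphi\ge0$, then $\varphi>0$ and $\varphi^{2/a}g_0$ has positive scalar curvature. By conformal covariance, both statements remain true with any $g\in[g_0]$ in place of $g_0$. Define
\[
\ell_g\coloneqq-\Delta_g+aJ_g,\qquad K_g\coloneqq\ell_gP_g^{-1}.
\]
If $\varphi^{2/a}g$ has positive scalar curvature, then $\ell_g\varphi>0$ by \eqref{eq:lawJ}. Hence, for every $g\in[g_0]$ and every H\"older continuous $f$,
\begin{equation}\label{eq:Kpos}
f\ge0,\quad f\not\equiv0\qquad\Longrightarrow\qquad P_g^{-1}f>0,\quad K_gf>0.
\end{equation}

\begin{lem}\label{lem:markov}
If $g\in[g_0]$ satisfies $Q_g=\lambda J_g$ for a constant $\lambda$, then $J_g>0$.
\end{lem}

\begin{proof}
All quantities refer to $g$. Since $\int Q>0$ and $\int J>0$, we have $\lambda>0$. The equation says that $P1=\lambda\,\ell1$. As $P$ and $\ell$ are self-adjoint, it follows that
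\[
\int\lambda Kf=\int(\lambda\,\ell1)\,P^{-1}f=\int f\quad\text{for all }f,
\qquad\text{and}\qquad\lambda KJ=KQ=a^{-1}\ell1=J.
\]
Suppose that $J$ changes sign. By \eqref{eq:Kpos}, both $KJ_+$ and $KJ_-$ are positive everywhere. Therefore
\[
|J|=\lambda|KJ_+-KJ_-|<\lambda K|J|.
\]
This is impossible, since the two sides have the same integral. So $J\ge0$, and $J=\lambda KJ>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} for $Q$-positive classes]
For the conformal class of the round sphere the assertion is \eqref{eq:FGWW}, so we exclude this case. By Lemma \ref{lem:markov}, it suffices to find a smooth minimizer of $I$.

Derivatives and integrals refer to $g_0$. Put $p=b/a=\frac{n-2}{n-4}$ and, for $u\in H^2(M)$,
\[
E(u)\coloneqq\int uP_0u,\qquad D(u)\coloneqq\int\Bigl(p^2|u|^{2p-2}|\nabla u|^2+bJ_0|u|^{2p}\Bigr).
\]
If $g=u^{2/a}g_0$, then $E(u)=a\int Q_g\,dv_g$ and $D(u)=b\int J_g\,dv_g$. We shall show that
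\[
\Lambda\coloneqq\inf\bigl\{E(u):\ u\in H^2(M),\ u\ge0,\ D(u)=1\bigr\}
\]
is attained by a smooth positive function. The inequalities of H\"older and Sobolev give $D(u)\le C\|u\|_{H^2}^{2p}$, so $\Lambda>0$.

Let $\Lambda_{\Sn}$ be the value of $E(1)/D(1)^{1/p}$ on the round sphere. In this notation \cite[Theorem 1.2]{FGWW} states that
\begin{equation}\label{eq:euclid}
\int_{\R^n}(\Delta\varphi)^2\,dx\ge\Lambda_{\Sn}\Bigl(p^2\int_{\R^n}|\varphi|^{2p-2}|\nabla\varphi|^2\,dx\Bigr)^{1/p}\qquad\text{for all }\varphi\in\dot H^2(\R^n).
\end{equation}

\medskip
\noindent\emph{Step 1: strict inequality.}
As in \cite{GWW}, we compare with the Yamabe problem. Let $g$ be a Yamabe minimizer of unit volume. Then $J_g$ is a positive constant, which is strictly smaller than its value for the round sphere of unit volume. By \eqref{eq:Q} and $|A|^2\ge J^2/n$,
\[
\frac{\int Q_g\,dv_g}{(\int J_g\,dv_g)^{1/p}}\le\Bigl(\frac n2-\frac2n\Bigr)J_g^{2-1/p},
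\]
and this is an equality on the round sphere. Hence $\Lambda<\Lambda_{\Sn}$.

\medskip
\noindent\emph{Step 2: existence of a nonnegative minimizer.}
Let $(u_i)$ be a minimizing sequence. We may assume that $u_i\to u\ge0$ weakly in $H^2$, strongly in $H^1$ and in $L^{2p}$, and a.e.\ together with the gradients. Put $z_i=u_i-u$. Then
\begin{equation}\label{eq:split}
E(u_i)=E(u)+E(z_i)+o(1),\qquad1=D(u)+D(z_i)+o(1).
\end{equation}
The first identity follows from weak convergence. The second is proved on $\R^n$ in \cite[Section 2]{FGWW}, and on $M$ it can be seen as follows. The continuous functions
\[
\Phi(s,\xi)=|s|^{2p-2}|\xi|^2,\qquad N(s,\xi)=|s|^{\frac{2n}{n-4}}+|\xi|^{\frac{2n}{n-2}}
\]
are both homogeneous of degree $2n$ under $(s,\xi)\mapsto(t^{n-4}s,t^{n-2}\xi)$. Hence
\[
|\Phi(X+X')-\Phi(X)|\le\delta N(X)+C_\delta N(X')\qquad\text{for every }\delta>0.
\]
Since $N(z_i,\nabla z_i)$ is bounded in $L^1$, the argument of Brezis--Lieb \cite{BL} applies with $X=(z_i,\nabla z_i)$ and $X'=(u,\nabla u)$.

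Given $\delta>0$, choose finitely many smooth functions $\chi_k\ge0$ with $\sum\chi_k^2=1$, each supported in a chart in which $g_0$ is $\delta$-close in $C^0$ to the Euclidean metric. We apply \eqref{eq:euclid} to the functions $\chi_kz_i$, which may change sign. Since $z_i\to0$ in $H^1$ and in $L^{2p}$, we obtain, with $\Phi_i=p^2\Phi(z_i,\nabla z_i)$,
\[
E(z_i)=\sum_k\int\bigl(\Delta(\chi_kz_i)\bigr)^2+o(1)\ge(1-C\delta)\Lambda_{\Sn}\sum_k\bigl\|\chi_k^2\Phi_i^{1/p}\bigr\|_{L^p}+o(1).
\]
By the triangle inequality the last sum is at least $\|\Phi_i^{1/p}\|_{L^p}=D(z_i)^{1/p}+o(1)$. We let $i\to\infty$ and then $\delta\to0$. With $d=D(u)\in[0,1]$, it follows from \eqref{eq:split} that
\[
\Lambda\ge E(u)+\Lambda_{\Sn}(1-d)^{1/p}\ge\Lambda d^{1/p}+\Lambda_{\Sn}(1-d)^{1/p}\ge\Lambda d+\Lambda_{\Sn}(1-d).
\]
By Step 1 we must have $d=1$ and $E(u)=\Lambda$.

\medskip
\noindent\emph{Step 3: the minimizer is bounded away from zero.}
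Let $f\ge0$ be smooth, $f\not\equiv0$, and put $\varphi=P_0^{-1}f$. By \eqref{eq:Kpos} we have $\varphi>0$ and $\ell_0\varphi>0$. For $t>0$ we use the inequalities
\[
(u+t\varphi)^{2p-2}|\nabla(u+t\varphi)|^2\ge u^{2p-2}\bigl(|\nabla u|^2+2t\nabla u\cdot\nabla\varphi\bigr),\qquad
(u+t\varphi)^{2p}\ge u^{2p}+2pt\,u^{2p-1}\varphi.
\]
After an integration by parts, and since $pa=b$, they give
\[
D(u+t\varphi)\ge1+2pt\int u^{2p-1}\Bigl(\frac p{2p-1}\,\ell_0\varphi+\frac{2p-2}{2p-1}\,bJ_0\varphi\Bigr).
\]
We insert this into $E(u+t\varphi)\ge\Lambda D(u+t\varphi)^{1/p}$ and compare the derivatives at $t=0$. This yields
\[
\int uf\ge\frac{2p-2}{2p-1}\,b\Lambda\int J_0u^{2p-1}\varphi\ge C^{-1}\min_M\varphi,
\]
where $C$ depends on $u$ but not on $f$. The Green function of $\ell_0$ has a positive lower bound, and $Q_0\le CJ_0$. Therefore
\[
\int f=a\int Q_0\varphi\le Ca\int J_0\varphi=C\int\ell_0\varphi\le C'\min_M\varphi.
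\]
Thus $\int uf\ge C^{-1}\int f$ for all smooth $f\ge0$. This means that $u\ge C^{-1}$ a.e.

\medskip
\noindent\emph{Step 4: regularity.}
By Step 3, smooth variations of either sign are admissible. So in the sense of distributions
\begin{equation}\label{eq:EL}
P_0u=V\Bigl(\ell_0u-(p-1)\frac{|\nabla u|^2}u\Bigr),\qquad V\coloneqq p\Lambda u^{2p-2}\in L^{n/2}(M),
\end{equation}
and the right side is integrable. Put $F=(\ell_0u)_+\in L^2$, so that $P_0u\le VF$.

The operator $K=K_{g_0}$ is bounded from $L^r$ to $W^{2,r}$ for $1<r<\infty$. By \eqref{eq:Kpos} it preserves nonnegativity, and hence so does its adjoint $K^*=P_0^{-1}\ell_0$. Testing $P_0u\le VF$ against $K^*\psi$ for smooth $\psi\ge0$, we get $\ell_0u\le K(VF)$. Therefore
\begin{equation}\label{eq:lift}
0\le F\le K(VF).
\end{equation}
Suppose that $F\in L^q$ for some $q\ge2$, and let $q<s<\infty$ with $\frac1s\ge\frac1q-\frac2n$. For $m>0$ put $Tf=K(V\mathbf 1_{\{V>m\}}f)$. Since $\frac1q+\frac2n<1$, the inequalities of H\"older and Sobolev show that, for large $m$, the operator $T$ has norm at most $\frac12$ on both $L^q$ and $L^s$. By \eqref{eq:lift} we have $F\le TF+mKF$, and $KF\in L^s$. Iterating gives
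\[
F\le m\sum_{j\ge0}T^jKF\in L^s.
\]
After finitely many such steps we reach $F\in L^n$. Then $u\le\ell_0^{-1}F$ is bounded.

Now \eqref{eq:EL} gives $|P_0u|\le C(1+|\Delta u|+|\nabla u|^2)$. By the Gagliardo--Nirenberg inequality $\|\nabla u\|_{L^{2q}}^2\le C\|u\|_{L^\infty}\|u\|_{W^{2,q}}$, we see that $u\in W^{2,q}$ implies $u\in W^{4,q}$. Starting from $q=2$, we obtain $u\in W^{4,q}$ for all $q<\infty$. Schauder theory then shows that $u$ is smooth. The metric $g_*=u^{2/a}g_0$ minimizes $I$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Nonexistence in negative classes}

In this section we prove Theorem \ref{thm:C}. The examples are small perturbations of a flat torus. We show that the rescaled scalar curvature of a solution would converge to a solution of an inhomogeneous Helmholtz equation, and we choose the torus so that this equation has none.

\begin{proof}[Proof of Theorem \ref{thm:C}]
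\emph{Step 1: the metrics.}
For $f\in C_c^\infty(\R)$, $f\not\equiv0$, put
\[
\rho\coloneqq\frac{(f')^2}{n-1},\qquad\omega\coloneqq\frac{4(f'')^2}{(n-2)^2},\qquad
k\coloneqq\Bigl(\int_\R\omega\,dt\Big/\int_\R\rho\,dt\Bigr)^{1/2}.
\]
We fix $f$ such that
\begin{equation}\label{eq:resonance}
\int_\R\omega(t)\cos(kt)\,dt\neq0.
\end{equation}
Any $f$ that is close enough to $e^{-t^2/2}$ in $H^2(\R)$ will do, because for every real $k$
\[
\int_\R(t^2-1)^2e^{-t^2}\cos(kt)\,dt=\frac{\sqrt\pi}{16}\,(k^4-4k^2+12)\,e^{-k^2/4}>0.
\]
We regard $f$ as a function on a circle whose length is a large integer multiple of $2\pi/k$. On the product $M$ of this circle with $\R^{n-1}/\mathbb Z^{n-1}$ we define
\[
g_\tau\coloneqq dt^2+e^{2\tau f(t)}dx_1^2+e^{-2\tau f(t)}dx_2^2+\sum_{3\le i\le n-1}dx_i^2.
\]
The volume form does not depend on $\tau$. The eigenvalues of the Ricci tensor are $-2\tau^2(f')^2$, $-\tau f''$, $\tau f''$ and, if $n>3$, zero. Hence
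\[
J_{g_\tau}=-\tau^2\rho,\qquad Q_{g_\tau}=\tau^2(\rho''-\omega)+O(\tau^4).
\]
In particular $Y(M,[g_\tau])<0$ for $\tau>0$, and every solution in $[g_\tau]$ has negative scalar curvature.

\medskip
\noindent\emph{Step 2: compactness.}
Suppose that, along a sequence $\tau\to0^+$, there are metrics $g=e^{2w}g_\tau$ with $J_g<0$ and $Q_g=\lambda J_g$. We use $g_\tau$ as the background metric and suppress the dependence on $\tau$. After scaling we may assume that $\int U=0$, so that $u$ has mean value one. Put $\psi=\tau^{-2}U$. Then $u=1+a\tau^2\psi$, and \eqref{eq:lawJ} and \eqref{eq:lawQ} become
\begin{gather}
j\coloneqq-\tau^{-2}J_ge^{2w}u=\rho u+\Delta\psi+\tau^2u^{-1}|\nabla\psi|^2>0,\label{eq:j}\\
P_{g_\tau}^\circ\psi+\tau^{-2}Q_{g_\tau}u=-\lambda e^{2w}j.\label{eq:psi}
\end{gather}
The second term in \eqref{eq:psi} is bounded in $L^1$. The right side does not change sign and has the same integral as that term. So $P^\circ_{g_\tau}\psi$ is bounded in $L^1$.

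Fix $1<q<\frac n{n-1}$, so that $L^1\subset W^{-1,q}$. Between the subspaces of mean zero, $P_{g_\tau}^\circ:W^{3,q}\to W^{-1,q}$ is a small perturbation of the flat bi-Laplacian, which is an isomorphism. Hence $\psi$ is bounded in $W^{3,q}$. Along a subsequence, $\psi\to\psi_0$ in $W^{2,q}$ and a.e.\ together with the gradients. It follows that $u\to1$ in $L^1$ and $w\to0$ a.e.

The last term in \eqref{eq:j} tends to zero a.e., and we claim that it is bounded in $L^q$. For $n=4$ this follows from $W^{2,q}\subset L^{2q}$, applied to $\nabla\psi$. For $n\ne4$ it follows from the inequality
\[
\bigl\|u^{-1}|\nabla u|^2\bigr\|_{L^q}\le C\|\nabla^2u\|_{L^q},
\]
which one obtains by integrating $\dv(u^{1-q}|\nabla u|^{2q-2}\nabla u)$ and applying H\"older's inequality. So this term tends to zero in $L^1$, and
\[
j\to j_0\coloneqq\rho+\Delta\psi_0\qquad\text{in }L^1.
\]

Finally, $J_g<0$ and \eqref{eq:lawL} imply that $\Delta v\ge-Cv$. By the mean value inequality for subsolutions,
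\[
\max v\le C\int v\le2C\,\mathrm{vol}(M)+C\,\mathrm{vol}(\{v>2\})\max v.
\]
Since $v\to1$ a.e., this shows that $v$ is bounded above. Hence so is $e^{2w}$, and $e^{2w}j\to j_0$ in $L^1$.

\medskip
\noindent\emph{Step 3: the limit equation.}
We have $\int j_0=\int\rho$. Integrating \eqref{eq:psi} therefore gives $\lambda\to k^2$. Passing to the limit in \eqref{eq:psi}, we find $\Delta^2\psi_0+\rho''-\omega=-k^2j_0$. In other words,
\[
\Delta j_0+k^2j_0=\omega
\]
in the sense of distributions on the flat torus. Testing this equation against $\cos(kt)$ contradicts \eqref{eq:resonance}. Thus $[g_\tau]$ contains no solution when $\tau>0$ is small.
\end{proof}

\end{document}
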